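\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\RRM}{\mathbb{R}}
\newcommand{\ZZM}{\mathbb{Z}}
\newcommand{\SSM}{\mathbb{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\nae}{\nabla_{\!\eps}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The thin thread limit of Hele-Shaw flow]
{The thin thread limit of Hele-Shaw flow:\\ A proof by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Matioc and Prokert that
2D Hele-Shaw flow with surface tension in a thin thread has an asymptotic
expansion of arbitrary order whose leading term solves the Thin Film equation.
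We write the problem in terms of the stream function. One energy inequality then
yields existence, uniqueness, and bounds for derivatives with respect to the
thickness parameter, and the expansion follows from Taylor's formula.
\end{abstract}
\maketitle

\section{Introduction and main result}

Lubrication theory replaces a free surface flow in a slender domain by an
equation for the thickness of that domain. The reduced equation is easily found
by a formal expansion. To justify it, one has to show that the flow exists as
long as the reduced model predicts and that it stays close to this prediction.

For Hele-Shaw flow driven by surface tension, Giacomelli and Otto \cite{giot}
obtained convergence in a weak sense, assuming that smooth solutions exist.
Matioc and Prokert \cite{mapr} treated periodic threads of positive thickness by
the method that G\"unther and Prokert \cite{gupr} had developed for Stokes flow.
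They proved existence on the time interval of any sufficiently smooth positive
solution of the limit equation, together with an expansion of arbitrary order.
Kn\"upfer and Masmoudi \cite{knma} justified the limit for droplets with a
nonzero contact angle. Bocchi and Gancedo \cite{boga} included gravity and proved
error estimates of fixed order in Wiener spaces for nearly flat layers. To our
knowledge, the proof in \cite{mapr} is the only one that covers large data and
all orders.

The purpose of this paper is to prove the main theorem of \cite{mapr} by a more
elementary argument. No result of that paper is used, nor any well-posedness
theorem for the Hele-Shaw problem or for parabolic equations.

To describe the problem, let $\SSM:=\RRM/2\pi\ZZM$ and associate with a positive
function $h$ on $\SSM$ the sets
\[
\Omega(h):=\{(x,y)\in\SSM\times\RRM\,:\,|y|<h(x)\},\qquad
\Gamma_+(h):=\{(x,h(x))\,:\,x\in\SSM\}.
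\]
The pressure in a Hele-Shaw thread is harmonic, its boundary values are given by
the curvature, and the boundary moves according to Darcy's law. Let $\eps>0$ be
small, and let the thread have half-thickness $\eps h(x,t)$ and pressure
$\eps v(x,y/\eps,t)$ at time $t/\eps$. Then
\begin{equation}\label{mbp}
\left\{\begin{array}{rcll}
-\eps^2v_{xx}-v_{yy}&=&0&\text{in $\Omega(h)$},\\
v&=&-\kappa(\eps,h)&\text{on $\p\Omega(h)$},\\
h_t-h_xv_x+\eps^{-2}v_y&=&0&\text{on $\Gamma_+(h)$},
\end{array}\right.
\end{equation}
where
\[
\kappa(\eps,h):=\frac{h_{xx}}{(1+\eps^2h_x^2)^{3/2}}=\p_x\sigma(\eps,h_x),\qquad
\sigma(\eps,p):=\frac{p}{\sqrt{1+\eps^2p^2}}.
\]
Positivity of $h$ is part of the notion of a solution. For small $\eps$ one
expects $v\approx-h_{xx}$, so that the flux through the upper half of the thread
is approximately $hh_{xxx}$. This leads to the Thin Film equation
\begin{equation}\label{thf}
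\p_th_0+\p_x(h_0\,\p_x^3h_0)=0\qquad\text{on $\SSM$}.
\end{equation}

The following is the main theorem of \cite{mapr}, with an explicit value for the
regularity index $\beta$.

\begin{theorem}\label{main}
Let $s\geq10$ and $n\geq1$ be integers, put $\beta:=s+5n$, and let
\[
h_0\in C([0,T],H^\beta(\SSM))\cap C^1([0,T],H^{\beta-4}(\SSM))
\]
be a positive solution of \eqref{thf}. There exist functions
$h_1,\ldots,h_{n-1}\in C([0,T],H^s(\SSM))$, determined by $h_0$, and constants
$\eps_0,C>0$, depending on $s$, $n$, and $h_0$, such that the following holds for
$0<\eps<\eps_0$.
\begin{itemize}
\item[\rm(i)] There is exactly one solution
\[
h_\eps\in C([0,T],H^{\beta-1}(\SSM))\cap C^1([0,T],H^{\beta-4}(\SSM))
\]
of \eqref{mbp} with $h_\eps(0)=h_0(0)$.
\item[\rm(ii)] This solution satisfies
\[
\Big\|h_\eps-\sum_{j=0}^{n-1}\eps^jh_j\Big\|_{C([0,T],H^s(\SSM))}\leq C\eps^n.
\]
\end{itemize}
\end{theorem}

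The index $\beta$ produced by the proof in \cite{mapr} grows quadratically in $s$
and $n$. That proof works with the pressure, which enters \eqref{mbp} with the
factor $\eps^{-2}$. It requires scaled trace and extension theorems and estimates
for higher Fr\'echet derivatives of the Dirichlet-Neumann operator. These
estimates lose powers of $\eps$, which are recovered by constructing approximate
solutions of very high order.

We avoid these steps by means of two observations. First, the stream function
solves a variational problem without negative powers of $\eps$. Since it vanishes
on the axis of the thread, its vertical derivative controls its boundary values,
even at $\eps=0$. Second, in this formulation $\p_\eps$ can be estimated in the
same way as $\p_x$. A single induction bounds both kinds of derivatives, and the
$h_j$ arise as Taylor coefficients. We carry out the induction for Galerkin
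approximations, where all differentiations are legitimate, and so obtain
existence at the same time.

Several ingredients are known. The weighted $H^1$ energy in Section \ref{sec3}
is the one used in \cite[Section 5]{mapr}. Its dissipation term reflects the
gradient flow structure underlying \cite{giot}. Galerkin approximations were
applied to Hele-Shaw flow in \cite{prok}. The flux form of the kinematic condition
and the flattening of the domain are standard for water waves \cite{lann} and are
used in \cite{boga}. Wilkening \cite{wilk} used a stream function to justify the
lubrication expansion for Stokes flow in a fixed channel. The idea of justifying
a long wave expansion by differentiating with respect to the small parameter
appears in the work of Kano and Nishida on analytic water waves \cite{kani,kano}.

In Section \ref{sec2} we derive the equations for the stream function, and in
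Section \ref{sec3} we prove the energy inequality. Section \ref{sec4} contains
the estimates for the Galerkin approximations. Theorem \ref{main} is deduced from
them in Section \ref{sec5}.

\section{The scaled and transformed problem for the stream function}\label{sec2}

We write $\|\cdot\|_k$ for the norm of $H^k(\SSM)$. Let $Q:=\SSM\times(0,1)$,
with coordinates $(x,z)$, and denote the scalar product and norm of $L^2(Q)$ by
$(\cdot,\cdot)$ and $\|\cdot\|_Q$, also for vector fields. Functions on $\SSM$
are regarded as functions on $Q$ that do not depend on $z$. Let $e_1,e_2$ be the
standard basis of $\RRM^2$, and set
\[
\nae:=(\eps\p_x,\p_z)^\top,\qquad V:=\{\phi\in H^1(Q)\,:\,\phi|_{z=0}=0\},\qquad
\ov\phi:=\phi|_{z=1}.
\]
For $\phi\in V$ and every $\eps$, integration with respect to $z$ gives
\begin{equation}\label{poin}
\ov\phi=\int_0^1\phi_z\,dz,\qquad
\max\{\|\phi\|_Q,\|\ov\phi\|_0\}\leq\|\phi_z\|_Q\leq\|\nae\phi\|_Q.
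\end{equation}
Applying the embedding $H^1(\SSM)\subset L^\infty(\SSM)$ for each $z$, we also have
\begin{equation}\label{prod}
\|fF\|_Q\leq C\|f\|_0\big(\|F\|_Q+\|F_x\|_Q\big)\qquad
\text{for $f=f(x)$, $F=F(x,z)$}.
\end{equation}

Given a positive function $h$ and $\psi\in V$, define
\[
A:=\begin{pmatrix}h&-\eps zh_x\\-\eps zh_x&(1+\eps^2z^2h_x^2)/h\end{pmatrix},
\qquad J=J(\eps,h,\psi):=A\nae\psi-\kappa(\eps,h)_x\,e_2.
\]
The matrix $A$ is symmetric, with positive trace and determinant $1$. Hence its
eigenvalues lie between two positive constants as long as $\eps$, $h$, $1/h$, and
$h_x$ are bounded. We shall study the system
\begin{align}
h_t+\ov\psi_x&=0,\label{mass}\\
(J(\eps,h,\psi),\nae\phi)&=0\qquad\text{for all $\phi\in V$}.\label{var}
\end{align}

\begin{lemma}\label{L:equiv}
Let $\eps>0$, let $h\in H^7(\SSM)$ be positive, and let $v$ solve the first two
equations of \eqref{mbp}. Then \eqref{var} has a unique solution $\psi\in V$, and
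\[
\ov\psi_x=(-h_xv_x+\eps^{-2}v_y)|_{\Gamma_+(h)}.
\]
Consequently, \eqref{mbp} is equivalent to \eqref{mass}, \eqref{var}.
\end{lemma}

\begin{proof}
Uniqueness follows from the positivity of $A$ and \eqref{poin}. The Dirichlet
problem for $v$ has a $C^{2,\alpha}$ boundary and $C^{2,\alpha}$ data, so it has a
unique solution, which is $C^2$ up to the boundary \cite[Theorem 6.14]{gitr}. By
symmetry, $v_y=0$ for $y=0$. Therefore the stream function
\[
\Psi(x,y):=-\int_0^yv_x(x,\eta)\,d\eta
\]
satisfies $\Psi_y=-v_x$ and $\eps^2\Psi_x=v_y$, and thus
$\eps^2\Psi_{xx}+\Psi_{yy}=0$. Differentiating $\Psi$ and the boundary condition
for $v$ along $\Gamma_+(h)$, we find
\[
\p_x[\Psi(x,h(x))]=\eps^{-2}v_y-h_xv_x,\qquad
\kappa_x=-v_x-h_xv_y=\Psi_y-\eps^2h_x\Psi_x.
\]
By the second identity and Green's formula,
\[
\int_\SSM\int_0^{h(x)}(\eps^2\Psi_x\Phi_x+\Psi_y\Phi_y)\,dy\,dx
=\int_\SSM\kappa_x\,\Phi(x,h(x))\,dx
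\]
for every $H^1$ function $\Phi$ that vanishes for $y=0$. Put
$\psi(x,z):=\Psi(x,zh(x))$ and $\phi(x,z):=\Phi(x,zh(x))$. Since
$\Psi_y=\psi_z/h$, $\Psi_x=\psi_x-zh_x\psi_z/h$, and $dy=h\,dz$, the last formula
becomes $(A\nae\psi,\nae\phi)=(\kappa_x,\phi_z)$, which is \eqref{var}. The first
identity is the assertion on $\ov\psi_x$.
\end{proof}

The system \eqref{mass}, \eqref{var} remains meaningful for $\eps=0$, where
\begin{equation}\label{limit}
J(0,h,\psi)=(\psi_z/h-h_{xxx})\,e_2.
\end{equation}
In this case $\psi=zhh_{xxx}$, and \eqref{mass} is the Thin Film equation.

\section{A uniform energy inequality and a stability estimate}\label{sec3}

Both differences and derivatives of solutions satisfy a linear system of the
following kind. Throughout this section, $0\leq\eps\leq1$ and $0<\tau\leq T$.

\begin{lemma}\label{L:energy}
Let $b\in C^1([0,\tau],H^2(\SSM))$ and $d\in C^1([0,\tau],H^3(\SSM))$, where
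$d(0)$ has mean zero. For each $t\in[0,\tau]$ let $A(t)$ be a symmetric matrix
field on $Q$, $\chi(t)\in V$, and $R(t)\geq0$. Assume that
\[
K^{-1}\leq A\leq K,\qquad K^{-1}\leq b\leq K,\qquad|b_x|+|b_t|\leq K
\]
for a constant $K$, that $d_t+\ov\chi_x=0$, and that
\begin{equation}\label{lin}
\big|\big(A\nae\chi-(bd_x)_{xx}\,e_2,\nae\phi\big)\big|\leq R\|\nae\phi\|_Q
\qquad\text{for $\phi=\chi$ and $\phi=zd_x$}.
\end{equation}
Then $E:=\int_\SSM bd_x^2\,dx$ satisfies $c\|d\|_1^2\leq E\leq C\|d\|_1^2$ and
\begin{equation}\label{energy}
E'+c\big(\|\nae\chi\|_Q^2+\|d\|_2^2\big)\leq C(E+R^2),
\end{equation}
with positive constants $c,C$ that depend only on $K$.
\end{lemma}

\begin{proof}
The mean of $d$ is conserved, so Poincar\'e's inequality gives the first
assertion. Integrating by parts twice, we get
\[
-\int_\SSM(bd_x)_{xx}\,\ov\chi\,dx=-\int_\SSM(bd_x)_x\,d_t\,dx
=\frac12E'-\frac12\int_\SSM b_td_x^2\,dx.
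\]
Hence \eqref{lin} with $\phi=\chi$ and Young's inequality yield
\begin{equation}\label{en1}
E'+K^{-1}\|\nae\chi\|_Q^2\leq C(E+R^2).
\end{equation}
For $\phi=zd_x$ we have $\|\nae\phi\|_Q\leq2\|d_{xx}\|_0$, and \eqref{lin} gives
\[
\int_\SSM(bd_{xx}^2+b_xd_xd_{xx})\,dx\leq2\big(K\|\nae\chi\|_Q+R\big)\|d_{xx}\|_0.
\]
Thus $\|d\|_2^2\leq C(E+\|\nae\chi\|_Q^2+R^2)$. Adding a small multiple of this
inequality to \eqref{en1} proves \eqref{energy}.
\end{proof}

Our first application compares two exact or approximate solutions.

\begin{lemma}\label{L:stab}
Let $(h,\psi)$ and $(\wt h,\wt\psi)$ satisfy \eqref{mass}, where
$h,\wt h\in C^1([0,\tau],H^3(\SSM))$, $\psi(t),\wt\psi(t)\in V$, and
$h(0)=\wt h(0)$. Assume that on $[0,\tau]$ we have $h,\wt h\geq1/M$,
\[
\|h\|_3+\|\wt h\|_3+\|h_t\|_2+\|\wt h_t\|_2
+\|\nae\wt\psi\|_Q+\|\nae\wt\psi_x\|_Q\leq M,
\]
and, with a constant $\delta\geq0$,
\[
\big|\big(J(\eps,h,\psi)-J(\eps,\wt h,\wt\psi),\nae\phi\big)\big|
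\leq\delta\|\nae\phi\|_Q
\]
for $\phi=\psi-\wt\psi$ and $\phi=z(h-\wt h)_x$. Then
$\|h-\wt h\|_1\leq C(M,T)\,\delta$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Put $d:=h-\wt h$, $\chi:=\psi-\wt\psi$, and
$b:=\int_0^1\sigma_p(\eps,\wt h_x+\theta d_x)\,d\theta$, where
$\sigma_p=(1+\eps^2p^2)^{-3/2}$. If $A$ and $\wt A$ are the matrices belonging to
$h$ and $\wt h$, then
\[
J(\eps,h,\psi)-J(\eps,\wt h,\wt\psi)
=A\nae\chi-(bd_x)_{xx}\,e_2+(A-\wt A)\nae\wt\psi.
\]
Since $|A-\wt A|\leq C(|d|+|d_x|)$, the last term has norm at most $C\|d\|_1$ by
\eqref{prod}. So Lemma \ref{L:energy} applies with $K=K(M)$ and
$R=\delta+C\|d\|_1$. It gives $E'\leq C(E+\delta^2)$, and as $E(0)=0$ the claim
follows from Gronwall's inequality.
\end{proof}

\section{Galerkin approximations and their derivatives in $\eps$}\label{sec4}

Let $h_0$ be as in Theorem \ref{main} and $h^*:=h_0(0)$. Unless stated otherwise,
constants now depend only on $s$, $n$, and $h_0$ (including $T$). Fix $\rho>0$ so
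small that $\|f\|_7\leq\rho$ implies
$|f|\leq\frac12\min_{\SSM\times[0,T]}h_0$.

Let $\clt_N$ be the space of real trigonometric polynomials of degree at most
$N$, let $P_N$ be the orthogonal projection onto $\clt_N$, and put
\[
V_N:=\operatorname{span}\{z^lf(x)\,:\,f\in\clt_N,\ 1\leq l\leq N\}.
\]
These spaces are invariant under $\p_x$, and their union is dense in $V$. We
always take $N$ so large that $\|P_Nh_0-h_0\|_7\leq\rho/2$ on $[0,T]$. The
Galerkin problem is to find $h(t)\in\clt_N$ and $\psi(t)\in V_N$ such that
\begin{equation}\label{gal}
\left\{\begin{array}{rcll}
h_t+\ov\psi_x&=&0,\\
(J(\eps,h,\psi),\nae\phi)&=&0&\text{for all $\phi\in V_N$},\\
h(0)&=&P_Nh^*.
\end{array}\right.
\end{equation}
For $h>0$ the second line is a linear system for $\psi$. By \eqref{poin}, its
matrix is positive definite for every real $\eps$, \emph{including $\eps=0$}. So
$\psi$ is a smooth function of $(\eps,h)$, and \eqref{gal} is an ordinary
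differential equation on $\{h\in\clt_N:h>0\}$ that depends smoothly on $\eps$.
Its maximal solution $(h^N_\eps,\psi^N_\eps)$ is defined on an open set of pairs
$(t,\eps)$ and is smooth there. In this section we denote it by $(h,\psi)$.

We begin with an estimate at fixed time.

\begin{lemma}\label{L:ell}
Let $0\leq\eps\leq1$ and let $l\geq0$ be an integer. If $h\geq1/M$ and
$\|h\|_{l+3}\leq M$ at some time, then at that time
\[
\|\nae\p_x^k\psi\|_Q\leq C(l,M),\qquad k=0,\ldots,l.
\]
\end{lemma}

\begin{proof}
The choice $\phi=\p_x^{2k}\psi$ in \eqref{gal} gives
$(\p_x^kJ,\nae\p_x^k\psi)=0$. The matrices $\p_x^iA$, $i\leq l$, are uniformly
bounded, and $\|\kappa_x\|_l\leq C$. Hence, by Leibniz' rule,
\[
\|\nae\p_x^k\psi\|_Q\leq C\Big(1+\sum_{i<k}\|\nae\p_x^i\psi\|_Q\Big),
\]
and the claim follows by induction over $k$.
\end{proof}

Suppose now that, for some $\eps\in[0,1]$, $N$, and $\tau\in(0,T]$,
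\begin{equation}\label{boot}
\text{$h$ exists on $[0,\tau]$ and satisfies $\|h-h_0\|_7\leq\rho$ there.}
\end{equation}
Then Lemma \ref{L:ell} with $l=4$ and \eqref{poin} give
\begin{equation}\label{low}
h\geq c>0,\qquad
\|h\|_7+\|h_t\|_3+\sum_{k\leq4}\|\nae\p_x^k\psi\|_Q\leq C
\qquad\text{on $[0,\tau]$}.
\end{equation}
The next proposition is the main step of the proof. It uses \eqref{boot} only
for the value of $\eps$ under consideration.

\begin{prop}\label{P:der}
There are $\eps_1\in(0,1]$ and $C$, independent of $N$ and $\tau$, such that
\eqref{boot} and $0\leq\eps\leq\eps_1$ imply
\[
\|\p_\eps^jh(t)\|_{\beta-5j}\leq C,\qquad t\in[0,\tau],\quad j=0,\ldots,n.
\]
\end{prop}

\begin{proof}
The letters $Y$ and $Z$ stand for monomials in $\p_x$ and $\p_\eps$. For
$Z=\p_x^k\p_\eps^j$ we define the weight $|Z|:=k+5j$ and the operator
$\wh Z:=j\,\p_x^{k+1}\p_\eps^{j-1}$, which is zero if $j=0$ and has weight
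$|Z|-4$ otherwise. It appears in the commutation rule
\begin{equation}\label{comm}
Z\nae\psi=\nae Z\psi+(\wh Z\psi)\,e_1.
\end{equation}
The proposition follows from the estimate
\begin{equation}\label{ind}
\max_{[0,\tau]}\|Zh\|_1^2+\int_0^\tau\|\nae Z\psi\|_Q^2\,dt\leq C,
\qquad|Z|\leq\beta-1,
\end{equation}
which we prove by induction over the weight. If $|Z|\leq4$, then $j=0$ and
\eqref{ind} is contained in \eqref{low}. Let $Z=\p_x^k\p_\eps^j$ have weight
$m\in[5,\beta-1]$ and assume \eqref{ind} for all smaller weights. Put
\[
d:=Zh,\qquad\chi:=Z\psi,\qquad b:=\sigma_p(\eps,h_x),\qquad
L:=1+\sum_{|Y|<m}\|\nae Y\psi\|_Q,
\]
so that $\int_0^\tau L^2\,dt\leq C$.

{\it Step $1$. The chain rule.}
Let $F$ be $\sigma(\eps,h_x)$ or an entry of $A$. Then $YF$ is a finite sum of
products. Each consists of a partial derivative of $F$ with respect to its
arguments $\eps,h,h_x$, which is bounded by \eqref{low}, and of factors $Y_\nu h$
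or $Y_\nu h_x$, where the monomial $\prod_\nu Y_\nu$ divides $Y$. Call $|Y_\nu|$
the weight of such a factor. By the induction hypothesis, factors of weight at
most $m-2$ are bounded in $H^1(\SSM)\subset L^\infty(\SSM)$, and factors of weight
$m-1$ are bounded in $L^2(\SSM)$. If $|Y|\leq m+2$, then each product contains at
most one factor of weight greater than $m-2$, because $2(m-1)>m+2$.

{\it Step $2$. The curvature term.}
We apply Step 1 to $Z\kappa_x=\p_x^2Z\sigma(\eps,h_x)$. A factor that lacks one
of the $j$ derivatives $\p_\eps$ has weight at most $m-3$. So the only factors of
weight at least $m$ are $d_x$, $d_{xx}$, and $d_{xxx}$. The terms containing the
last two are $bd_{xxx}+(k+2)b_xd_{xx}$, and all other terms have $L^2$ norm at
most $C(1+\|d\|_1)$. On the other hand,
\[
(bd_x)_{xx}=bd_{xxx}+2b_xd_{xx}+b_{xx}d_x,
\]
and $b=(1+\eps^2h_x^2)^{-3/2}$ satisfies $|b_x|+|b_{xx}|\leq C\eps^2$. Therefore
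\begin{equation}\label{curv}
\|Z\kappa_x-(bd_x)_{xx}\|_0\leq C\big(1+\|d\|_1+\eps^2\|d\|_2\big).
\end{equation}

{\it Step $3$. The term $A\nae\psi$.}
By \eqref{comm} and \eqref{poin},
\[
\|Z\nae\psi-\nae\chi\|_Q\leq CL,\qquad
\|Y\nae\psi\|_Q\leq CL\quad\text{for $|Y|<m$}.
\]
Apart from $AZ\nae\psi$, the Leibniz expansion of $Z(A\nae\psi)$ consists of terms
$(Y'A)(Y''\nae\psi)$ with $Y'Y''=Z$ and $|Y''|<m$. If $|Y'|\leq m-2$, then $Y'A$
is bounded by Step 1, and the term has norm at most $CL$. Otherwise $Y''$ is the
identity or $\p_x$, and Step 1 shows that $|Y'A|\leq f(x)$ for a function $f$ with
$\|f\|_0\leq C(1+\|d\|_1)$. By \eqref{prod} and \eqref{low}, the term then has
norm at most $C(1+\|d\|_1)$. In the expansion of $\wh Z(A\nae\psi)$, only terms of
the first kind occur. Hence
\begin{equation}\label{flux}
\|Z(A\nae\psi)-A\nae\chi\|_Q+\|\wh Z(A\nae\psi)\|_Q\leq C(L+\|d\|_1).
\end{equation}

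{\it Step $4$. The energy estimate.}
In components, the second line of \eqref{gal} reads
$\eps(J_1,\phi_x)+(J_2,\phi_z)=0$. Replace $\phi$ by $\p_x^k\phi$, differentiate
$j$ times with respect to $\eps$ with $\phi$ held fixed, and integrate by parts
in $x$. This gives
\[
(ZJ,\nae\phi)=(\wh ZJ_1,\phi)\qquad\text{for all $\phi\in V_N$}.
\]
Here $J_1$ is the first component of $A\nae\psi$, and both $\chi$ and $zd_x$
belong to $V_N$. By \eqref{curv}, \eqref{flux}, and \eqref{poin}, condition
\eqref{lin} thus holds with
\[
R=C\big(L+\|d\|_1+\eps^2\|d\|_2\big).
\]
Moreover $d_t+\ov\chi_x=0$, and \eqref{low} gives the required bounds on $A$ and
$b$. The initial value $d(0)$ is $\p_x^mP_Nh^*$ if $j=0$ and zero otherwise. It
has mean zero, and $\|d(0)\|_1\leq C$ because $m\leq\beta-1$. So Lemma
\ref{L:energy} applies. After decreasing $\eps_1$, we can absorb the term
$C\eps^4\|d\|_2^2$ into the left side of \eqref{energy} and obtain
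\[
E'+c\|\nae\chi\|_Q^2\leq C(E+L^2).
\]
Gronwall's inequality now gives \eqref{ind} for $Z$. As there are only finitely
many $Z$, the proof is complete.
\end{proof}

It remains to remove the assumption \eqref{boot}.

\begin{prop}\label{P:life}
There are $\eps_0\in(0,\eps_1]$ and $N_0$ such that, for $0\leq\eps\leq\eps_0$
and $N\geq N_0$, condition \eqref{boot} holds with $\tau=T$, and
\begin{equation}\label{close}
\|h-h_0\|_1\leq C(\eps+N^{-1})\qquad\text{on $[0,T]$}.
\end{equation}
\end{prop}

\begin{proof}
Condition \eqref{boot} holds for small $\tau$, since
$\|h(0)-h^*\|_7\leq\rho/2$. Take any $\tau$ for which it holds, and put
\[
\wt h:=P_Nh_0\in\clt_N,\qquad\wt\psi:=zP_N(h_0\,\p_x^3h_0)\in V_N.
\]
This pair satisfies \eqref{mass} by \eqref{thf}. Pointwise, $J$ is a smooth
function of $\eps$, $z$, $h,\ldots,h_{xxx}$, $\psi_x$, and $\psi_z$, and
$J(0,h_0,zh_0\p_x^3h_0)=0$ by \eqref{limit}. The projection changes $h_0$ in
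$C^3(\SSM)$ and $h_0\p_x^3h_0$ in $C^1(\SSM)$ by at most $C/N$. Consequently,
\[
\|J(\eps,\wt h,\wt\psi)\|_Q\leq C(\eps+N^{-1}).
\]
Both test functions in Lemma \ref{L:stab} lie in $V_N$. In view of \eqref{gal}
and \eqref{low}, that lemma yields \eqref{close} on $[0,\tau]$. Since
$\|h-h_0\|_\beta\leq C$ by Proposition \ref{P:der}, interpolation gives
\[
\|h-h_0\|_7\leq C(\eps+N^{-1})^{(\beta-7)/(\beta-1)}\leq\rho/2
\qquad\text{on $[0,\tau]$},
\]
provided $\eps_0$ is small and $N_0$ is large, independently of $\tau$. Hence
$\|h-h_0\|_7$ cannot reach the value $\rho$ at a time in $[0,T]$. In particular,
$h$ stays in a compact subset of $\{f\in\clt_N:f>0\}$ and exists up to time $T$.
\end{proof}

\section{Proof of the main result}\label{sec5}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $\eps_0$ and $N_0$ be as in Proposition \ref{P:life}, and let $N\geq N_0$.

{\it Step $1$. Existence.}
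Fix $\eps\in(0,\eps_0)$. By Proposition \ref{P:der} and \eqref{low}, the sequence
$(h^N_\eps)$ is bounded in $C([0,T],H^\beta(\SSM))\cap C^1([0,T],H^3(\SSM))$. By
the Arzel\`a-Ascoli theorem and interpolation, it is relatively compact in
$C([0,T],H^{\beta-1}(\SSM))$. Pass to a convergent subsequence. Its limit $h_\eps$
is positive, and $h_\eps(0)=h^*$. Let $\psi(t)\in V$ be the solution of
\eqref{var} for $h=h_\eps(t)$. As $\eps>0$, this problem is coercive on $V$. Its
data $A\in L^\infty(Q)$ and $\kappa_x\in L^2(\SSM)$ are continuous in $t$, so
$\psi\in C([0,T],V)$.

Lemma \ref{L:ell} with $l=\beta-3$ gives
\begin{equation}\label{top}
\|\p_x^k\psi^N_\eps(t)\|_{H^1(Q)}\leq C/\eps,\qquad k\leq\beta-3,\quad t\in[0,T].
\end{equation}
For fixed $t$, every weak accumulation point of $\psi^N_\eps(t)$ in $V$ satisfies
\eqref{var} for all $\phi\in\bigcup_NV_N$, and hence equals $\psi(t)$. Thus
$\psi^N_\eps(t)\rightharpoonup\psi(t)$, and $\psi$ also satisfies \eqref{top}.
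Since the trace maps $H^1(Q)$ boundedly to $H^{1/2}(\SSM)$, the function $\ov\psi$
is bounded in $H^{\beta-5/2}(\SSM)$. It is continuous in $L^2(\SSM)$, so
$\ov\psi\in C([0,T],H^{\beta-3}(\SSM))$ by interpolation. Now test the first line
of \eqref{gal} with a smooth function of $x$, integrate in time, and use dominated
convergence. We obtain
\[
h_\eps(t)=h^*-\int_0^t\ov\psi_x(t')\,dt'.
\]
Therefore $h_\eps\in C^1([0,T],H^{\beta-4}(\SSM))$, and $h_\eps$ solves
\eqref{mbp} by Lemma \ref{L:equiv}.

{\it Step $2$. Uniqueness.}
By Lemma \ref{L:equiv}, any solution $h$ as in (i) gives a solution of
\eqref{mass}, \eqref{var}. Lemma \ref{L:stab}, with $\delta=0$, $M$ large, and
the pair from Step 1 in the role of $(\wt h,\wt\psi)$, shows that $h=h_\eps$. This
proves (i). It also shows that, for each $\eps\in(0,\eps_0)$, the whole sequence
$(h^N_\eps)$ converges to $h_\eps$ in $C([0,T],H^{\beta-1}(\SSM))$.

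{\it Step $3$. The expansion.}
Put $X:=C([0,T],H^s(\SSM))$ and
\[
g^N_j:=\frac1{j!}\,\p_\eps^jh^N_\eps\big|_{\eps=0},\qquad j=0,\ldots,n-1.
\]
Since $\beta-5n=s$, Propositions \ref{P:der} and \ref{P:life} give
$\|\p_\eps^nh^N_\eps\|_X\leq C$ for $0\leq\eps\leq\eps_0$. By Taylor's formula,
\begin{equation}\label{taylor}
\Big\|h^N_\eps-\sum_{j=0}^{n-1}\eps^jg^N_j\Big\|_X\leq C\eps^n,
\end{equation}
with $C$ independent of $N$. For $j<n$, the $g^N_j$ are bounded in
$C([0,T],H^{s+5}(\SSM))$. Their time derivatives are bounded in
$L^2(\SSM\times(0,T))$, by \eqref{gal}, \eqref{poin}, and \eqref{ind} with
$Z=\p_x\p_\eps^j$. So the Arzel\`a-Ascoli theorem provides a subsequence along
which each $g^N_j$ converges in $X$. For $j=0$ the limit is $h_0$, by
\eqref{close} with $\eps=0$. Call the other limits $h_1,\ldots,h_{n-1}$. Letting
$N\to\infty$ in \eqref{taylor} proves (ii). Finally, the coefficients of an
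asymptotic expansion are unique. Hence the $h_j$ are determined by the solutions
$h_\eps$, and therefore by $h_0$ alone.
\end{proof}

\end{document}
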